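# Closed-form residue and spectrum of a heavy polaron with magnetic scattering in BCS Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the zero-temperature response of a static impurity in a Bardeen-Cooper-Schrieffer (BCS) superfluid, previously obtained from numerical determinants and fits. Spin-dependent scattering perturbs the Bogoliubov Hamiltonian in two channels. For a particle-hole symmetric band we show that, for arbitrary couplings, this Hamiltonian is a rational function of an operator perturbed in only one channel. A one-channel form also exists for any band if the impurity is non-magnetic or couples to a single spin. The polaron residue and the weight of every excited state then follow from one explicit phase shift, at any pairing strength. We obtain the exponent and prefactor of the residue at small gap, including for a three-dimensional gas with two different negative scattering lengths. For resonant scattering of one spin the residue is $(\Delta/2E_F)^{1/4}$. We also find the width and threshold law of the dark continuum, an algebraic equation for the damping of the repulsive polaron, and the line shape of the thermal Yu-Shiba-Rusinov resonance.

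---

A static impurity that is switched on in a Fermi sea leaves no quasiparticle peak, because the old and new ground states are orthogonal [1,2]. Ultracold mixtures give access to this effect through Ramsey interferometry and radio-frequency (rf) spectroscopy [3]. They also raise the question of what survives when the low-energy excitations are removed, either by recoil [4] or by pairing.

Wang, Liu and Hu studied the paired case with the functional determinant approach [5,6]. They found a polaron with finite residue $Z$, a dark continuum, a repulsive branch, and thermal lines associated with the Yu-Shiba-Rusinov (YSR) level [7]. Their residues and lifetimes come from fits to numerical Ramsey signals. The fitted exponents in $Z\propto\Delta^\alpha$ differ slightly from those of the ideal gas, and this discrepancy was left unresolved. Ramos Rodríguez, Gievers and Schmidt later found, also from fits, a power law governed by the Fermi-surface phase shifts for a spin-independent Rydberg potential [8]. Analytic work on the x-ray edge of superconductors has used weak-coupling expansions [9,10].

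For a perturbation of rank one, much more is known. Overlaps are then Cauchy determinants, which give exact dispersion formulas for normal metals [11,12]. Gebert proved the corresponding integral formula for the overlap across a spectral gap [13]. However, an impurity that scatters both spins has rank two, and pairing mixes the two channels.

Here we remove this obstacle with an operator identity that converts the paired two-channel problem into a rank-one problem. The resulting solution covers both impurity types treated in Ref. [5], at any gap. It also covers a classical magnetic impurity with arbitrary exchange and potential scattering in a symmetric band. As in Ref. [5], the gap $\Delta$ is uniform and fixed, and "exact" refers to this mean-field model. The appendices contain the derivations.

***Theory.*** We use $\hbar=2m=k_B=1$. The Ramsey signal is $S(t)=\langle e^{i\mathcal H_it}e^{-i\mathcal H_ft}\rangle$, and the rf spectrum is $A(\omega)=\pi^{-1}\mathrm{Re}\int_0^\infty e^{i\omega t}S(t)\,dt$. In Nambu space the final Hamiltonian is represented by

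$$
h_f=\begin{pmatrix}\xi+V_\uparrow P&\Delta\\ \Delta&-\xi-V_\downarrow P\end{pmatrix},\qquad P=|f\rangle\langle f| , \tag{1}
$$

and $h_i$ is obtained by setting $V_\sigma=0$. Here $\xi$ is the kinetic energy measured from the chemical potential $\mu$. The orbital $f$ is the one on which the impurity acts, such as a lattice site or a regularized contact interaction. The BCS state fills the negative levels of $h_i$.

We consider three classes:

- (i) $V_\downarrow=0$, with any $\xi$.
- (ii) $V_\uparrow=V_\downarrow$, with any $\xi$.
- (iii) Arbitrary $V_\uparrow,V_\downarrow$, with a symmetric band. This means that a Hermitian operator $\Gamma$ satisfies $\Gamma^2=1$, $\Gamma\xi=-\xi\Gamma$ and $\Gamma f=f$.

Class (iii) contains the usual model of a YSR impurity, and an on-site impurity in any half-filled bipartite lattice. Define

$$
b_\sigma=\frac{\Delta V_\sigma}{V_\uparrow+V_\downarrow},\qquad c=b_\uparrow b_\downarrow . \tag{2}
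$$

Let $b=\Delta/2$ in class (ii), and $b=\tfrac12b_\uparrow(1+\Gamma)+\tfrac12b_\downarrow(1-\Gamma)$ in class (iii). With the same $b$ in both operators, set

$$
W_i=\begin{pmatrix}\xi&b\\ b&0\end{pmatrix},\qquad W_f=\begin{pmatrix}\xi+V_\uparrow P&b\\ b&0\end{pmatrix}. \tag{3}
$$

These differ by the rank-one term $V_\uparrow|f{\uparrow}\rangle\langle f{\uparrow}|$. The central observation is that

$$
h_i=z(W_i),\qquad h_f=z(W_f),\qquad z(w)=w+\frac cw . \tag{4}
$$

To prove this, note that $b(\Delta-b)=c$, $\;\xi(\Delta-b)=b\xi$, and $V_\uparrow P(\Delta-b)=V_\downarrow bP$. Therefore

$$
W_f(h_f-W_f)=\begin{pmatrix}b(\Delta-b)&(\xi+V_\uparrow P)(\Delta-b)-b(\xi+V_\downarrow P)\\0&b(\Delta-b)\end{pmatrix}=c .
$$

Dropping the terms with $P$ gives the same relation for $W_i$. The spin-down potential is thus generated entirely by $c/W_f$. The identity is an operator analogue of the commutative factorizations used in matrix Wiener-Hopf theory [14].

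In class (i) the perturbation already has rank one, and we take $W=h$ and $b_\downarrow=c=0$. The line $V_\downarrow=-V_\uparrow$, where Eq. (2) is singular, splits directly into two rank-one problems (Appendix B).

The perturbation determinant $D(w)=1-V_\uparrow\langle f{\uparrow}|(w-W_i)^{-1}|f{\uparrow}\rangle$ has the same form in all three classes:

$$
D(w)=1-V_\uparrow\Big\langle f\Big|\frac{w-b_\downarrow^2/w+\xi}{z(w)^2-\Delta^2-\xi^2}\Big|f\Big\rangle . \tag{5}
$$

In class (i) this is the BCS Green function. In the other two, eliminating the lower Nambu component leaves $(w-b^2/w-\xi)^{-1}$. Equation (5) then follows from $(w-b_\uparrow^2/w)(w-b_\downarrow^2/w)=z^2-\Delta^2$, with the term odd in $\xi$ vanishing in class (iii).

We define the phase shift $\eta(w)=-\arg D(w+i0)$, which lies in $[0,\pi]$ for $V_\uparrow<0$ and in $[-\pi,0]$ for $V_\uparrow>0$. As the rank-one term is turned on, each level of $W_i$ sweeps out an interval. Let $\Sigma_-$ and $\Sigma_+$ be the regions swept by the occupied and by the empty levels. For $c>0$ they lie in $w<0$ and $w>0$, respectively. Then $D=D_-D_+$, with

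$$
D_\pm(w)=\exp\left[\frac1\pi\int_{\Sigma_\pm}\frac{\eta(x)\,dx}{w-x}\right]. \tag{6}
$$

***Ramsey response.*** The attractive polaron is the state in which the occupied levels stay filled. Its energy $E_a$ is the sum of their shifts plus the Nambu constant $V_\downarrow\langle f|f\rangle$. In all three classes, its residue and the full response are

$$
\ln Z=-\frac1{\pi^2}\int_{\Sigma_-}\!du\int_{\Sigma_+}\!dv\,\frac{\eta(u)\eta(v)}{(v-u)^2}, \tag{7}
$$

$$
S(t)=Ze^{-iE_at}\sum_{n=0}^\infty\frac1{(n!)^2}\int\prod_{j=1}^n d\nu(u_j)\,d\nu(v_j)\,e^{-it[z(v_j)-z(u_j)]}\left[\det\frac1{v_j-u_k}\right]^2 . \tag{8}
$$

Here $u_j\in\Sigma_-$ and $v_j\in\Sigma_+$, and

$$
d\nu(w)=D_\mp(w)^2\,\frac1\pi\left|\mathrm{Im}\frac1{D(w+i0)}\right|dw\qquad(w\in\Sigma_\pm). \tag{9}
$$

A bound level contributes a point mass $D_\mp^2/|D'|$. The $n$th term of Eq. (8) is the exact contribution of all states with $2n$ quasiparticles.

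Equations (7)-(9) are the rank-one formulas of Refs. [11-13], rederived in Appendix A. In class (i) they apply directly. In classes (ii) and (iii) they become available through Eq. (4): overlaps are computed in the variable $w$, while energies are given by $z(w)$.

We now specialize to the three-dimensional gas with zero-range scattering lengths $a_\sigma$. We use $4\pi[V_\sigma^{-1}-\langle f|(\epsilon-\xi)^{-1}|f\rangle]=a_\sigma^{-1}-\sqrt{-\epsilon-\mu}$, with $V_\sigma\to0^-$. For $a_\downarrow=0$, Eq. (5) becomes

$$
M(z)\equiv\frac{4\pi D}{V_\uparrow}=\frac1{a_\uparrow}-\beta+\frac z{2\beta},\qquad 2\beta^2=\sqrt{E_0^2-z^2}-\mu , \tag{10}
$$

where $E_0^2=\mu^2+\Delta^2$ and all roots are principal. The zeros of $M$ satisfy

$$
z=2\beta(\beta-a_\uparrow^{-1}),\qquad 4\beta^2\left[(\beta-a_\uparrow^{-1})^2+\beta^2+\mu\right]=\Delta^2 . \tag{11}
$$

For $\mu>0$, $M$ increases from $-\infty$ to $+\infty$ across the gap. There is thus exactly one YSR level $E_Y$, given by the positive root $\beta$ of the quartic. The residue is

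$$
\ln Z=-\frac1{\pi^2}\int_{-\infty}^{-\Delta}\!du\int_{E_Y}^\infty\!dv\,\frac{\eta(u)\eta(v)}{(v-u)^2},\qquad \eta=-\arg[-M(z+i0)]. \tag{12}
$$

For $\mu<0$ the gap edges are $\pm E_0$. Equation (7) then gives $Z>0$ precisely when $M(-E_0)<0$, that is, $a_\uparrow^{-1}<(E_0+|\mu|)/\sqrt{2|\mu|}$. Beyond this point $\Sigma_+$ touches $\Sigma_-$, and the integral diverges.

For $a_\uparrow=a_\downarrow$, Eq. (5) gives $\eta(w)=\delta(w-c/w)$. Here $\delta(\xi)$ is the normal-state phase shift, equal to $\pi$ between a two-body bound state and the band bottom. Substituting $v=\tfrac\Delta2e^{\theta}$ and $u=-\tfrac\Delta2e^{-\theta'}$ yields

$$
\ln Z=-\frac1{4\pi^2}\iint d\theta\,d\theta'\,\frac{\delta(\Delta\sinh\theta)\,\delta(\Delta\sinh\theta')}{\cosh^2[(\theta+\theta')/2]} . \tag{13}
$$

These expressions determine the small-gap law. Let $\delta_\sigma$ be the normal-state phase shifts at the Fermi surface. As $\Delta\to0$,

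$$
Z=\mathcal Z(\delta_\uparrow,\delta_\downarrow)\prod_\sigma C_\sigma\left(\frac\Delta{E_F}\right)^{\delta_\sigma^2/\pi^2}[1+o(1)] . \tag{14}
$$

The constant $C_\sigma$ involves only the normal state. It is defined by evaluating Eq. (7) for an ideal spin-$\sigma$ gas with $|u|,|v|>\epsilon$, which gives $C_\sigma(\epsilon/E_F)^{\delta_\sigma^2/\pi^2}$ as $\epsilon\to0$. All effects of pairing are in the universal function

$$
\ln\mathcal Z=\lim_{L\to\infty}\left[\frac{\delta_\uparrow^2+\delta_\downarrow^2}{\pi^2}\ln\frac L{4\Delta}-\frac1{\pi^2}\iint_{|z(u)|,|z(v)|<L}\frac{\eta_0(u)\eta_0(v)}{(v-u)^2}\,du\,dv\right], \tag{15}
$$

$$
\eta_0(w)=-\arg\left[\cos\delta_\uparrow-\sin\delta_\uparrow\,\frac{w-b_\downarrow^2/w}{\sqrt{\Delta^2-z(w)^2}}\right]_{w+i0}. \tag{16}
$$

In Eq. (16), $b_\sigma$ and $c$ are evaluated with $\tan\delta_\sigma$ in place of $V_\sigma$.

Appendix B derives Eq. (14) for the gas in classes (i) and (ii), with $0<\delta<\pi$ and $\tan\delta=-k_Fa_\uparrow$. It also derives it in class (iii), for a density of states that is smooth and nonzero at the Fermi level. Appendix C extends it to the gas with any two negative scattering lengths.

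On three lines the double integral reduces further:

$$
\begin{aligned}
\ln\mathcal Z(\delta,0)&=-\int_0^\infty\frac{dq}{q\sinh\pi q}\left[\frac{\sinh^2(q\delta/2)\,(\cosh\pi q+\cosh q\delta)}{\sinh^2(\pi q/2)}-\frac{2\delta^2}{\pi^2}\right],\\
\ln\mathcal Z(\delta,-\delta)&=-\int_0^\infty\frac{dq}{q\sinh\pi q}\left[\frac{\sinh^2(2q\delta)\cosh\pi q}{\sinh^2\pi q}-\frac{4\delta^2}{\pi^2}\right],\\
\ln\mathcal Z(\delta,\delta)&=-\frac{4\delta^2}{\pi^2}\ln2 .
\end{aligned} \tag{17}
$$

The last line is the counterpart of the known twist-field expectation value in the massive Dirac theory [15]. At $a_\uparrow^{-1}=0$ and $a_\downarrow=0$, one has $\mathcal Z=2^{-1/2}$ and $C_\uparrow=2^{1/4}$, so that

$$
Z\simeq\left(\Delta/2E_F\right)^{1/4}. \tag{18}
$$

The exponent in Eq. (14) is exactly the ideal-gas exponent. For $a_\downarrow=0$ and $k_Fa_\uparrow=\mp2$ it equals $0.124$ and $0.419$. The fitted values $0.136$ and $0.452$ of Ref. [6] are therefore not the asymptotic exponents. At the finite gaps used in such fits, Eq. (12) applies.

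***rf-spectroscopy.*** We take $a_\downarrow=0$ and $\mu>0$, and write $\Omega=\omega-E_a$. In Eq. (9) one may replace $D$ by $M$ and $D_+$ by $M_+=M/D_-$, because the constant cancels in each product $d\nu(u)\,d\nu(v)$. Let $\nu(w)$ denote the continuous density, and let $\nu_Y=D_-(E_Y)^2/M'(E_Y)$.

The YSR level holds only one fermion, so four-quasiparticle states cost at least $3\Delta+E_Y$. Below that energy the complete spectrum is

$$
A=Z\delta(\Omega)+\frac Z{\Omega^2}\left[\nu_Y\,\nu(E_Y-\Omega)+\int_\Delta^{\Omega-\Delta}\!dv\,\nu(v)\,\nu(v-\Omega)\right]. \tag{19}
$$

The two terms in brackets start at $\Omega=\Delta+E_Y$ and at $\Omega=2\Delta$. The dark continuum is thus an interval of strictly zero weight, with width $\Delta+E_Y$.

At a distance $\epsilon$ outside either gap edge, Eq. (10) gives $\mathrm{Im}\,M\simeq(\mu\Delta/2\epsilon)^{1/2}$. The onset of absorption is therefore

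$$
A\simeq\frac{Z\nu_YM_+(-\Delta)^2}{\pi(\Delta+E_Y)^2}\left[\frac{2(\Omega-\Delta-E_Y)}{\mu\Delta}\right]^{1/2}. \tag{20}
$$

This edge gives $S(t)$ a $t^{-3/2}$ tail, which is absent from the two-exponential fitting form of Ref. [5].

For $a_\uparrow>0$, the analytic continuation of $\nu(u)$ has a pole at a complex solution $z_r$ of Eq. (11), with $\mathrm{Im}\,z_r>0$. Through the first term in brackets in Eq. (19), this pole produces the repulsive polaron at $E_r=E_a+E_Y-z_r$.

Equation (11) can be rewritten as $z=-\mu-a_\uparrow^{-2}+\Delta^2/4\beta^2$. At $\Delta=0$ the relevant root is $2\beta=a_\uparrow^{-1}-ik_0$, with $k_0^2=a_\uparrow^{-2}+2\mu$. Hence

$$
E_r=E_a+E_Y+\mu+a_\uparrow^{-2}+\frac{\Delta^2\,(\mu-ik_0/a_\uparrow)}{2(\mu+a_\uparrow^{-2})^2}+O(\Delta^4). \tag{21}
$$

The imaginary part agrees with the golden-rule rate for a hole in the spin-up dimer level to convert, through pairing, into a free spin-down atom of momentum $k_0$.

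For a non-magnetic impurity, the dimer level $\xi_b=-\mu-a_\uparrow^{-2}$ instead gives two real zeros of $D$, at $w-c/w=\xi_b$. One lies in $\Sigma_-$ and one in $\Sigma_+$. Equation (8) then contains an undamped line at $\Omega=2(\xi_b^2+\Delta^2)^{1/2}$. The infinite lifetime seen in Ref. [5] therefore needs no phonon mechanism.

In the same case $\nu$ is smooth at $w=\Delta/2$, where $z'(w)=0$. This produces an inverse-square-root edge at $\Omega=\Delta+(\xi_b^2+\Delta^2)^{1/2}$, and accounts for the coupling-independent exponent $\alpha_s\approx0.5$ fitted in Ref. [6].

Finally, return to $a_\downarrow=0$ at low temperature. A thermal quasiparticle of energy $x>\Delta$ can be captured by the YSR level. To first order in the Boltzmann factor, this process contributes (Appendix A)

$$
A_{\rm cap}=\frac{Z\nu_Y\,e^{-x/T}\,\mathrm{Im}\,M(x+i0)}{\pi D_-(x)^2\,(x-E_Y)^2},\qquad x=E_Y-\Omega . \tag{22}
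$$

The sharp line observed numerically in Ref. [5] at $\Omega=E_Y-\Delta$ is thus, at this order, a one-sided inverse-square-root singularity.

***Experimental realization.*** Class (i) approximates the proposal of Ref. [5]: $^{133}$Cs in superfluid $^6$Li, near the interspecies resonance of one spin state at 843 G [16]. Class (iii) describes an impurity pinned to one site of a half-filled optical lattice.

Equations (20) and (22) also simplify the measurement of the gap. The onset of the continuum and the capture line are separated by $2\Delta$, independently of $E_a$ and $E_Y$. This needs two spectral positions and works for either sign of $a_\uparrow$. The relation proposed in Ref. [5] needs four positions and $a_\uparrow>0$.

***Conclusions.*** The identity $h=W+c/W$ reduces a two-channel impurity in a BCS superfluid to a single channel. It gives the polaron residue and all zero-temperature spectral weights in closed form in classes (i)-(iii), together with the universal small-gap prefactor.

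Some cases remain open. For the three-dimensional gas with unequal nonzero scattering lengths, we have obtained only the small-gap residue, and only when both lengths are negative. Temperature has been included to lowest order. Collective modes and the local response of the gap lie outside the model.

## Appendix A: Overlaps

We start in a finite box with a cutoff. Only the subspace generated by $W_i$ from $|f{\uparrow}\rangle$ is perturbed. There the levels $w_\alpha$ of $W_i$ and $\tilde w_\alpha$ of $W_f$ are simple and interlace. By Eq. (4), the eigenvectors also diagonalize $h_i$ and $h_f$.

Let $\chi_\alpha$ and $\tilde\chi_\alpha$ be their components along $|f{\uparrow}\rangle$, chosen real. Matrix elements of $W_f-W_i$ give

$$
U_{\alpha\gamma}\equiv\langle\alpha|\tilde\gamma\rangle=\frac{V_\uparrow\chi_\alpha\tilde\chi_\gamma}{\tilde w_\gamma-w_\alpha}. \tag{A1}
$$

Moreover $D=\prod_\alpha(w-\tilde w_\alpha)/(w-w_\alpha)$, with

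$$
V_\uparrow\chi_\alpha^2=-\mathrm{Res}_{w_\alpha}D,\qquad V_\uparrow\tilde\chi_\alpha^2=\mathrm{Res}_{\tilde w_\alpha}D^{-1}.
$$

The phase $\eta$ equals $-\pi\,\mathrm{sgn}V_\uparrow$ between $w_\alpha$ and $\tilde w_\alpha$, and vanishes elsewhere. So $D_-$ and $D_+$ in Eq. (6) are the products over the occupied set $I$ and over its complement.

Cauchy's determinant formula can be written as

$$
\Big[\det_{\alpha,\gamma\in I}(\tilde w_\gamma-w_\alpha)^{-1}\Big]^{-2}=\prod_{\alpha\in I}\big|\mathrm{Res}_{w_\alpha}D_-\big|\,\big|\mathrm{Res}_{\tilde w_\alpha}D_-^{-1}\big| .
$$

The residues of $D_-$ therefore cancel in $Z=(\det U_{II})^2$, leaving

$$
\ln Z=\sum_{\alpha\in I}\ln\left|\frac{D_+(w_\alpha)}{D_+(\tilde w_\alpha)}\right|=-\sum_{\alpha\in I,\,\gamma\notin I}\int_{w_\alpha}^{\tilde w_\alpha}\!du\int_{w_\gamma}^{\tilde w_\gamma}\!\frac{dv}{(v-u)^2}.
$$

This is Eq. (7).

For excited states, let $u$ run over the occupied final levels and let $v$ be an empty final level. Put $r_u=\mathrm{Res}_uD_-^{-1}=V_\uparrow\tilde\chi_u^2D_+(u)$. Partial fractions give

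$$
\frac{D_-(v)}{D_-(x)(v-x)}=\frac1{v-x}-\sum_u\frac{D_-(v)\,r_u}{(v-u)(u-x)} . \tag{A2}
$$

The left side vanishes at $x=w_\alpha$ for $\alpha\in I$. Comparison with Eq. (A1) then determines $X=U_{II}^{-1}U_{II^c}$:

$$
X_{uv}=\frac{V_\uparrow\tilde\chi_u\tilde\chi_v\,D_+(u)D_-(v)}{v-u}.
$$

By Cramer's rule, the state with holes $u_k$ and particles $v_j$ has weight $Z(\det X_{u_kv_j})^2$. Summing over states gives Eqs. (8) and (9).

If an additional initial level $x$ and an additional final level $v$ are filled, the overlap is multiplied by the Schur complement $U_{xv}-\sum_uU_{xu}X_{uv}$. By Eq. (A2) this equals

$$
\frac{V_\uparrow\chi_x\tilde\chi_v\,D_-(v)}{D_-(x)(v-x)} .
$$

We square it, set $v=E_Y$, and sum over $x$ with weight $e^{-x/T}$. The density of $|V_\uparrow|\chi_x^2$ is $|\mathrm{Im}D|/\pi$, which gives Eq. (22).

As the box grows, $D$ converges off the real axis. Since $|\eta|\le\pi$, both $\eta$ and the spectral measure of $1/D$ converge weakly. While $\Sigma_\pm$ remain separated, all kernels are bounded and continuous. Hadamard's inequality bounds the $n$th term of Eq. (8) by $K^nn^n/(n!)^2$ for some constant $K$. The limit can thus be taken term by term.

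The zero-range limit is taken last. In class (i), $\eta(u)=O(u^{-2})$, $\nu(u)=O(|u|^{-3/2})$ and $\nu(v)=O(v^{-1/2})$ at large energy. In class (ii), $\Sigma_-$ stays bounded and $\nu(v)=O(v^{-1/2})$. The integrals converge in both cases.

## Appendix B: Small gap

Choose $\epsilon=\Delta^{2/3}E_F^{1/3}$ and $L=\Delta^{1/3}E_F^{2/3}$. We cover the domain of Eq. (7) by an inner region, where both $|z|<L$, and an outer region, where both $|z|>\epsilon$. The uncovered part contributes $O(\epsilon/L)$, because $|\eta|\le\pi$.

In the inner region, Eqs. (5) and (10) give $\eta=\eta_0+O(L/E_F)$, apart from a shift of the YSR level of order $\Delta^2/E_F$. Replacing $\eta$ by $\eta_0$ causes an error $O[(L/E_F)\ln(L/\Delta)]$.

In the outer region, $D$ tends at large $|w|$ to the normal-state determinant of spin up at $\xi=w$. If $c\ne0$, it tends at small $|w|$ to that of spin down at $\xi=-c/w$. The measure $du\,dv/(v-u)^2$ is invariant under $w\to c/w$, and terms coupling the two branches are $O(\Delta^2/\epsilon^2)$. The deviation of $\eta$ from its normal-state value is $O(\Delta^2/z^2)$ near the Fermi surface and tends to zero almost everywhere else. By dominated convergence, the outer region contributes $\prod_\sigma C_\sigma(\epsilon/E_F)^{\delta_\sigma^2/\pi^2}$ to $Z$.

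The doubly counted region contributes $\sum_\sigma(\delta_\sigma/\pi)^2\ln(L/4\epsilon)+o(1)$ to $-\ln Z$. Removing it cancels both auxiliary scales and gives Eqs. (14) and (15).

For $\delta_\downarrow=0$, put $v=\Delta\cosh\theta$ and $u=-\Delta\cosh\theta'$. Then

$$
\frac{|du\,dv|}{(v-u)^2}=\frac{d\theta\,d\theta'}4\left[\mathrm{sech}^2\frac{\theta-\theta'}2-\mathrm{sech}^2\frac{\theta+\theta'}2\right]=2\,d\theta\,d\theta'\int_0^\infty dq\,\frac{q\sin q\theta\,\sin q\theta'}{\sinh\pi q}.
$$

The last form extends to $|\mathrm{Im}\,\theta|<\pi$, so it covers the gap. The logarithm in Eq. (15) is the same integral for a phase equal to $\delta$ outside the gap and zero inside. Subtracting it and integrating by parts gives

$$
\ln\mathcal Z=-2\int_0^\infty dq\,\frac{N_+N_--\delta^2/\pi^2}{q\sinh\pi q},\qquad N_\pm(q)=\frac1\pi\int_{\Sigma_\pm}\cos q\theta\;d\eta_0 . \tag{B1}
$$

The integrals $N_\pm$ run outward from the gap and include the jumps of $\eta_0$.

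On both continua, $\eta_0(0)=\pi/2$ and $d\eta_0/d\theta=-\sin2\delta/(\cosh2\theta-\cos2\delta)$. The interval between the YSR level $E_Y=\Delta\cos\delta$ and the gap edge adds $\cosh q\delta-1$ to $N_+$. Using the standard integral

$$
\int_0^\infty\frac{\cos px\,dx}{\cosh x+\cos\gamma}=\frac{\pi\sinh p\gamma}{\sin\gamma\,\sinh\pi p},\qquad|\gamma|<\pi,
$$

we find

$$
N_\pm=\frac{\cosh[q(\pi\pm\delta)/2]\,\sinh(q\delta/2)}{\sinh(\pi q/2)} .
$$

This proves the first line of Eq. (17).

For $V_\downarrow=-V_\uparrow$ in a symmetric band, the impurity potential is proportional to the unit Nambu matrix. The local Green function is diagonal in the eigenbasis of the Pauli matrix $\tau_x$. The problem therefore splits into two of rank one, with $D=1-\tan\delta\,(z\pm\Delta)/\sqrt{\Delta^2-z^2}$ in the scaling limit.

The continuum phases are $\arctan[\tan\delta\coth(\theta/2)]$ and $\arctan[\tan\delta\tanh(\theta/2)]$. One sector has a level at $\Delta\cos2\delta$. The same integral gives, for the two sectors,

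$$
N_+N_-=\frac{\cosh[q(\pi\pm\delta)]\,\sinh q\delta\,\sinh2q\delta}{2\sinh^2\pi q}.
$$

Adding their contributions to Eq. (B1) gives the second line of Eq. (17).

For $\delta_\uparrow=\delta_\downarrow$ the phase $\eta_0=\delta$ is constant. The double-integral term in Eq. (15) is then $2(\delta/\pi)^2\ln(L/\Delta)+o(1)$, which gives the third line.

Equation (18) can be checked directly. At resonance and $\Delta\to0$, $\eta=\pi/2$ on $(-E_F,-\Delta)$ and $(\Delta,\infty)$, and $\eta=\pi$ on $(0,\Delta)$. Hence $-\ln Z\simeq\frac14\ln(E_F/2\Delta)+\frac12\ln2$.

## Appendix C: Two negative scattering lengths

Let $S_\sigma$ and $Z_\sigma$ refer to an impurity that couples only to spin $\sigma$. We show that $R=Z/(Z_\uparrow Z_\downarrow)$ has the same small-gap limit in the gas as in a symmetric band with the same phase shifts. Since Eq. (14) is already established for that band and for each $Z_\sigma$, this extends it to the gas.

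At imaginary time $t=-i\tau$, Wick's theorem expresses $S$ as a determinant on $L^2([0,\tau])\otimes\mathbb C^2$. Taking the Schur complement in Nambu space gives

$$
Q(\tau)\equiv\frac S{S_\uparrow S_\downarrow}=\det\left(1+T_\uparrow\varphi\,T_\downarrow^{\mathsf T}\varphi\right). \tag{C1}
$$

Here $\varphi$ is the convolution on $[0,\tau]$ with Fourier symbol $\Delta/2\beta(iy)$. The operator $T_\sigma$ is the inverse of the convolution with symbol $M_\sigma(iy)$, given by Eq. (10) with $a_\sigma$.

Measure $y$ and $1/\tau$ in units of $\Delta$, and divide the symbols by $k_F$. They converge pointwise to $(1+y^2)^{-1/2}$ and $-\cot\delta_\sigma+iy(1+y^2)^{-1/2}$. Because $\beta(iy)>0$, the function $g_\sigma=-\mathrm{Re}\,M_\sigma$ is at least $1/|k_Fa_\sigma|$. The $T_\sigma$ are therefore uniformly bounded and converge strongly.

Split $\varphi=\varphi_<+\varphi_>$ at $|y|=E_F/\Delta$. The symbol of $\varphi_<$ is dominated by a multiple of $(1+y^2)^{-1/2}$, so $\varphi_<$ converges in Hilbert-Schmidt norm.

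For the remainder, $T_\sigma^\dagger T_\sigma$ is bounded by $|k_Fa_\sigma|$ times the convolution with symbol $1/g_\sigma$. A convolution on $[0,\tau]$ with symbol $k$ has Schatten norm $\|k\|_p^p\le(\tau/2\pi)\int|k|^pdy$. Hölder's inequality then gives

$$
\|T_\sigma\varphi_>\|_2^2\le\mathrm{const}\cdot\tau\left(\int g_\sigma^{-3}dy\right)^{1/3}\left(\int\varphi_>^3\,dy\right)^{2/3}=O(\tau\Delta/E_F).
$$

Thus $Q(\tau)$ converges to a limit that depends only on $\tau$, $\delta_\uparrow$ and $\delta_\downarrow$. The same argument applies to the symmetric band, which has no high-frequency remainder, and gives the same limit.

It remains to take $\tau\to\infty$. Write $S=Ze^{-E_a\tau}s(\tau)$, and similarly for $S_\sigma$, so that

$$
Qe^{\mathcal E\tau}s_\uparrow s_\downarrow=R\,s(\tau),\qquad \mathcal E=-\int\frac{dy}{2\pi}\ln\left[1+\frac{\varphi(y)^2}{M_\uparrow(iy)M_\downarrow(-iy)}\right].
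$$

Here $\mathcal E=E_a-E_{a\uparrow}-E_{a\downarrow}$. It converges to a common limit for the two models, since its integrand is $O[(1+y^2)^{-1}]$ uniformly.

The in-gap levels are the zeros of $M_\uparrow(z)M_\downarrow(-z)+\varphi^2$. This function is positive at $z=0$ for all negative $a_\sigma$, and it converges uniformly near $z=0$ to a nonvanishing limit. The polaron is therefore the ground state, with an excitation gap $\gamma>0$, in units of $\Delta$, that is uniform as $\Delta\to0$. Positivity of the spectral weights gives, for $\tau>1$,

$$
0\le s(\tau)-1\le s(1)\,e^{-\gamma(\tau-1)},
$$

and likewise for $s_\sigma$.

Since $|\eta|\le\pi$, the ratios $D_-(v)/D_-(0)$ and $D_+(u)/D_+(0)$ grow at most as fixed powers of the scaled energies. The exponential damping in Eq. (8) at imaginary time then bounds $s_\sigma(1)$ uniformly, and hence also $Rs(1)$. It follows that $R=Q(\tau)e^{\mathcal E\tau}+O(e^{-\gamma\tau})$ uniformly in $\Delta$. Taking first $\Delta\to0$ and then $\tau\to\infty$ completes the argument.
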